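\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{{\rm E}}
\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\ldim}{\operatorname{ldim}}
\newcommand{\fldim}{\operatorname{fldim}}
\newcommand{\rdim}{\operatorname{rdim}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Local dimension and Lubell functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_n$ be the Boolean lattice of all subsets of $\{1,\ldots,n\}$.
A \emph{local realizer} of $Q_n$ is a collection of linear extensions of subfamilies of $Q_n$ such that, whenever $A\not\subseteq C$, one of them lists $C$ before $A$.
The \emph{local dimension} $\ldim(Q_n)$ is the least $r$ for which some local realizer uses each set at most $r$ times.
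Kim, Martin, Masa\v{r}\'ik, Shull, Smith, Uzzell, and Wang showed that it lies between $\Omega(n/\log n)$ and $n$.

We settle the order of magnitude by measuring the members of a local realizer with the Lubell function.
A second moment argument on a random full chain gives $\ldim(Q_n)\ge (n-2)/8$, and the same bound holds for the fractional local dimension.
The method also determines, up to constant factors, the fractional local dimension of any two nontrivial layers of $Q_n$, and the local dimension of any two such layers at distance $\Omega(n)$.
Finally, we prove that the relative dimension of $Q_n$, in which the maximum number of uses is replaced by the average, is $n^{1/2+o(1)}$.
\end{abstract}

\section{History}

Write $[n]=\{1,\ldots,n\}$, and let $Q_n$ be the power set of $[n]$ ordered by inclusion.
Every family $P\subseteq Q_n$ is a poset under the same order.
A \emph{partial linear extension}, or \emph{ple}, of $P$ is a linear extension of a subfamily of $P$.
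We use the same letter for a ple and for the family that it orders.
A ple $L$ \emph{covers} the ordered pair $(A,C)$ if both sets belong to $L$ and $C$ precedes $A$.

\begin{definition}
A \emph{local realizer} of $P$ is a collection of ples in which every member of $P$ appears and every pair $(A,C)$ of members with $A\not\subseteq C$ is covered.
The \emph{frequency} of a set is the number of these ples that contain it.
The \emph{local dimension} $\ldim(P)$ is the minimum, over all local realizers, of the largest frequency.
\end{definition}

If only linear extensions of all of $P$ are allowed, this is the dimension of Dushnik and Miller~\cite{DM}, which equals $n$ for $Q_n$.
Local dimension was proposed by Ueckerdt (see~\cite{KMM}), and it can be far smaller than dimension.
For instance, the sets of size $1$ and $n-1$ form a poset of dimension $n$ whose local dimension is at most $3$.
So the usual lower bound for the dimension of $Q_n$ says nothing about its local dimension.
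Kim, Martin, Masa\v{r}\'ik, Shull, Smith, Uzzell, and Wang~\cite{KMM} proved
\begin{equation}\label{eq:old}
\Omega(n/\log n)\le \ldim(Q_n)\le n
\end{equation}
and raised the problem of closing the gap.
Hodor and Sordyl~\cite{HS} showed that the upper bound is strict for $n\ge4$.
To our knowledge, the order of magnitude has remained open.

The lower bound in \eqref{eq:old} comes from a counting argument for the singletons and one other layer.
This approach cannot avoid the logarithm: Lewis~\cite{Lewis} proved that the first and middle layers together have local dimension $(1+o(1))n/\log_2 n$.

Two relaxations of local dimension have also been studied.

\begin{definition}
A \emph{fractional local realizer} of $P$ gives each ple $L$ a weight $w(L)\ge0$, so that the ples containing any given member, and the ples covering any given pair $(A,C)$ with $A\not\subseteq C$, have total weight at least $1$.
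The frequency of a set is now the total weight of the ples containing it, and the least possible largest frequency is the \emph{fractional local dimension} $\fldim(P)$.
The \emph{relative dimension} $\rdim(P)$ is the least possible average frequency in an ordinary local realizer.
\end{definition}

Both parameters are at most $\ldim(P)$.
The first is due to Smith and Trotter~\cite{ST}, who showed that for the layers $1$ and $d$ it tends, as $n$ grows, to a limit of order $d/\log d$.
The second is due to D\"urrschnabel, Hodor, Micek, Stumme, and Trotter~\cite{DHMST}.
They bound $\rdim(Q_n)$ from below by finding a smaller Boolean lattice among the sets of low frequency and using its local dimension.

We measure a ple as follows.

\begin{definition}
The \emph{Lubell function} of a family $\F\subseteq Q_n$ is
\[h_n(\F)=\sum_{F\in\F}\binom{n}{|F|}^{-1}.\]
\end{definition}

As in Lubell's proof of Sperner's theorem~\cite{Lubell}, $h_n(\F)$ is the expected number of members of $\F$ on a uniformly random full chain.
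Johnston, Lu, and Milans~\cite{JLM} used it to bound families that contain no Boolean algebra.
They take a second moment along the random chain, and they split it into Lubell functions of smaller lattices by conditioning on a difference set.
We follow them in using the Lubell function, and our argument has a loosely similar shape.
We condition on a single step of the chain, which makes the parts of the chain below and above that step independent, and we bound a second moment in each of the two smaller lattices.
This removes the logarithm from \eqref{eq:old}.

\begin{theorem}\label{t:main}
For every $n\ge1$,
\[\frac{n-2}{8}\le \fldim(Q_n)\le\ldim(Q_n)\le n.\]
\end{theorem}

Theorem~\ref{t:main} follows from an inequality for Lubell functions.
Given a fractional local realizer $w$ of $Q_n$, put
\[f_j=\sum_L w(L)\,h_n\!\left(L\cap\binom{[n]}{j}\right).\]
Thus $f_j$ is the average frequency of the sets of size $j$.

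\begin{theorem}\label{t:lubell}
Let $k,u,v,k'$ be positive integers with sum $n+1$.
Every fractional local realizer of $Q_n$ satisfies
\[f_k\,f_{n-k'}\ \ge\ \frac{ku}{k+u}\cdot\frac{k'v}{k'+v}.\]
\end{theorem}

\begin{corollary}\label{c:sum}
Every fractional local realizer of $Q_n$ satisfies
\begin{equation}\label{eq:sym}
f_k+f_{n-k}\ge\frac{2k(n-2k)}{n}\qquad\mbox{for }0\le k\le n/2,
\end{equation}
and hence $\sum_L w(L)h_n(L)\ge (n^2-4)/12$.
\end{corollary}

There is also closely related work in communication complexity.
The method of Chattopadhyay, Lovett, and Vinyals~\cite{CLV} shows that set disjointness needs $\Omega(n)$ queries to a greater-than oracle (see also~\cite{VRPS}).
A local realizer with frequencies at most $r$ gives a protocol with $O(r)$ such queries, in which the two players merge their lists of ples.
This is a second route to $\ldim(Q_n)=\Omega(n)$, and we have not seen it noted.
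That reduction does not apply to fractional realizers, and we do not use it below.

Section~2 contains the proofs of Theorems~\ref{t:main} and~\ref{t:lubell}.
In Section~3 we treat arbitrary pairs of layers and the relative dimension.
Some routine choices of parameters are left to the Appendix.

\section{Proofs of Theorems \ref{t:main} and \ref{t:lubell}}

Fix positive integers $k,u,v,k'$ with sum $n+1$, and put
\[m=k+u-1,\qquad \ell=m+v=n-k',\qquad \theta=\frac{k}{k+u},\qquad\phi=\frac{k'}{k'+v}.\]
Let $X_0\subset X_1\subset\cdots\subset X_n$ be a uniformly random full chain.
Put $Z=X_m$ and $Y=X_{m+1}$, let $x$ be the element of $Y\setminus Z$, and define
\[A=X_{k-1}\cup\{x\},\qquad C=X_{\ell+1}\setminus\{x\}.\]
Then $|A|=k$, $|C|=\ell$, and $A\not\subseteq C$.
Consequently every fractional local realizer of a family containing the layers $k$ and $\ell$ satisfies
\begin{equation}\label{eq:cover}
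\sum_L w(L)\,\Pr[L\mbox{ covers }(A,C)]\ge1.
\end{equation}
Given $(Z,Y)$, the sets $A$ and $C$ are independent.
The set $A$ is uniform among the $k$-subsets of $Y$ that contain $x$, and $C$ is uniform among the $\ell$-supersets of $Z$ that avoid $x$.

Now fix a ple $L$.
A sequence of inclusions leading from one member of $L$ to another always goes up in $L$, so the union of the order of $L$ with inclusion has no cycle.
Hence $L$ is the restriction of a linear extension $<$ of $Q_n$.
Define
\[\alpha=\Pr[A\in L\mbox{ and }Z<A\mid Z,Y],\qquad
\gamma=\Pr[C\in L\mbox{ and }C<Y\mid Z,Y].\]
If $L$ covers $(A,C)$, then $Z\le C<A\le Y$.
By conditional independence,
\begin{equation}\label{eq:split}
\Pr[L\mbox{ covers }(A,C)]\le\E(\alpha\gamma).
\end{equation}

Let $a(Y)$ be the proportion of the $k$-subsets of $Y$ that lie in $L$, and let $c(Z)$ be the proportion of the $\ell$-supersets of $Z$ that lie in $L$.
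These are the Lubell functions of the two layers of $L$ in the intervals $[\emptyset,Y]$ and $[Z,[n]]$.
Writing $d_j(L)=h_n\bigl(L\cap\binom{[n]}{j}\bigr)$, we have
\begin{equation}\label{eq:average}
\E\,a(Y)=d_k(L),\qquad\E\,c(Z)=d_\ell(L).
\end{equation}

\begin{lemma}\label{l:decay}
Given $Y$, the $k+u$ equally likely values of $x$ can be listed so that the $t$-th of them gives
\[\alpha\le\min\{a(Y)/\theta,\ \theta^{t-1}\}.\]
Given $Z$, the $k'+v$ equally likely values of $x$ can be listed so that the $t$-th of them gives
\[\gamma\le\min\{c(Z)/\phi,\ \phi^{t-1}\}.\]
\end{lemma}

\begin{proof}
List the elements of $Y$ as $x_1,\ldots,x_{k+u}$ so that $Y\setminus\{x_1\}<Y\setminus\{x_2\}<\cdots$.
Suppose that $x=x_t$, and let $A'$ be a subset of $Y$ with $Z<A'$.
If $A'$ missed some $x_i$ with $i\le t$, we would have $A'\le Y\setminus\{x_i\}\le Y\setminus\{x_t\}=Z$.
So $A'$ contains $x_1,\ldots,x_t$.
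The proportion of the $k$-subsets of $Y$ that contain $t$ given elements is at most $\theta^t$.
Hence the proportion that lie in $L$ and exceed $Z$ is at most $\min\{a(Y),\theta^t\}$.
Dividing by $\theta$, the proportion that contain $x$, gives the first bound.

For the second bound, list the elements outside $Z$ as $y_1,\ldots,y_{k'+v}$ so that $Z\cup\{y_1\}>Z\cup\{y_2\}>\cdots$.
If $x=y_t$, then every superset $C'$ of $Z$ with $C'<Y$ avoids $y_1,\ldots,y_t$.
The proportion of the $\ell$-supersets of $Z$ that lie in $L$ and precede $Y$ is therefore at most $\min\{c(Z),\phi^t\}$.
We divide by $\phi$, the proportion that avoid $x$.
\end{proof}

{\bf Proof of Theorem \ref{t:lubell}:}
We bound one factor of $\alpha^2$ by each of the two terms in Lemma~\ref{l:decay}:
\[\E(\alpha^2\mid Y)\le\frac1{k+u}\sum_{t\ge1}\frac{a(Y)}{\theta}\,\theta^{t-1}
=\frac{a(Y)}{k(1-\theta)}=\frac{k+u}{ku}\,a(Y).\]
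The same computation applies to $\gamma$.
By \eqref{eq:average},
\begin{equation}\label{eq:moments}
\E(\alpha^2)\le\frac{k+u}{ku}\,d_k(L),\qquad
\E(\gamma^2)\le\frac{k'+v}{k'v}\,d_\ell(L).
\end{equation}
Put $K=\frac{k+u}{ku}\cdot\frac{k'+v}{k'v}$.
By \eqref{eq:split}, \eqref{eq:moments}, and the Cauchy--Schwarz inequality, $L$ covers $(A,C)$ with probability at most $\sqrt{K d_k(L)d_\ell(L)}$.
Substituting this in \eqref{eq:cover} and using Cauchy--Schwarz once more, we get
\[1\le\sqrt K\sum_Lw(L)\sqrt{d_k(L)d_\ell(L)}\le\sqrt{Kf_kf_\ell}.\]
This is the required inequality.
\hfill$\square$

\medskip
{\bf Proof of Theorem \ref{t:main}:}
For each $i\in[n]$, choose a linear extension of $Q_n$ in which the sets avoiding $i$ come first.
These $n$ \emph{coordinate orders} form a local realizer, so $\ldim(Q_n)\le n$.
The lower bound is trivial for $n\le2$.
For $n\ge3$, write $n+1$ as a sum of four integers $k,u,v,k'$, each at least $\lfloor(n+1)/4\rfloor\ge(n-2)/4$.
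Both fractions in Theorem~\ref{t:lubell} are then at least $(n-2)/8$.
So one of the layers $k$ and $n-k'$ has average frequency at least $(n-2)/8$.
\hfill$\square$

\medskip
{\bf Proof of Corollary \ref{c:sum}:}
Inequality \eqref{eq:sym} is trivial if $k=0$ or $k=n/2$.
Otherwise take $k'=k$, and write $n-2k+1=u+v$ with integers $u,v\ge(n-2k)/2$.
Both fractions in Theorem~\ref{t:lubell} are at least $k(n-2k)/n$, and $f_k+f_{n-k}\ge2\sqrt{f_kf_{n-k}}$.
Finally, $\sum_Lw(L)h_n(L)=\sum_jf_j$, and the right side of \eqref{eq:sym} sums over $k<n/2$ to $(n^2-4)/12$ for even $n$ and to $(n^2-1)/12$ for odd $n$.
\hfill$\square$

\medskip
We have not optimized the constant $1/8$, and we do not determine the asymptotic value of $\ldim(Q_n)/n$.

\section{Results on layers and relative dimension}

\subsection{Pairs of layers}

For $1\le k<\ell\le n-1$, let $Q_n(k,\ell)$ consist of the sets of size $k$ or $\ell$.
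Put $s=\ell-k$ and $k'=n-\ell$.
Taking complements and reversing all orders exchanges $k$ with $k'$, so we may assume that $k\le k'$.
Define
\[\kappa=\min\{k,s\},\qquad\kappa'=\min\{k',s\},\qquad
g=\kappa'\,\frac{\ln(2s/\kappa')}{\ln(2s/\kappa)}.\]

\begin{theorem}\label{t:layers}
If $k\le k'$, then $\fldim(Q_n(k,\ell))=\Theta(g)$, with absolute implied constants.
If also $s\ge\varepsilon n$ for some $\varepsilon>0$, then $\ldim(Q_n(k,\ell))=\Theta(g)$, with implied constants depending only on $\varepsilon$.
\end{theorem}

For example, when $1\le k\le n/4$, the layers $k$ and $\lfloor n/2\rfloor$ have local dimension $\Theta(n/\log(n/k))$.
The case $k=1$ agrees with the orders of magnitude found in \cite{Lewis} and \cite{ST}, and our upper bounds use ples of the same general kind as those papers.

\medskip
{\bf Proof of Theorem \ref{t:layers}:}
For the lower bound, use the notation of Section~2 with $u+v=s+1$ and $u,v\ge s/2$.
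Let $\lambda=\kappa/\kappa'\le1$.
We have
\begin{equation}\label{eq:young}
\alpha\gamma\le\lambda\alpha^2+\gamma\min\{1,\gamma/\lambda\}.
\end{equation}
Indeed, for $\gamma\ge\lambda$ this follows from $\alpha\le1$, and for $\gamma<\lambda$ it follows from the inequality of arithmetic and geometric means.
By \eqref{eq:moments},
\[\lambda\,\E(\alpha^2)\le\lambda\left(\frac1k+\frac2s\right)d_k(L)\le\frac{3d_k(L)}{\kappa'}\le\frac{3d_k(L)}{g}.\]
For the other term of \eqref{eq:young}, Lemma~\ref{l:decay} and \eqref{eq:average} give
\begin{align*}
\E\bigl(\gamma\min\{1,\gamma/\lambda\}\bigr)
&\le\frac{d_\ell(L)}{k'}\sum_{t\ge1}\min\{1,\phi^{t-1}/\lambda\}\\
&\le\frac{d_\ell(L)}{k'}\left(\frac{\ln(1/\lambda)}{\ln(1/\phi)}+\frac{2}{1-\phi}\right)\\
&=d_\ell(L)\left(\frac{\ln(\kappa'/\kappa)}{k'\ln(1+v/k')}+\frac2{k'}+\frac2v\right).
\end{align*}
The function $z\ln(1+s/(2z))$ increases with $z$, and $(1+y/2)^2\ge2y$ for all $y$.
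Therefore $k'\ln(1+v/k')\ge\frac12\kappa'\ln(2s/\kappa')$.
Also $2/k'+2/v\le6/\kappa'$.
Since
\begin{equation}\label{eq:rho}
g=\frac{\kappa'}{1+\rho},\qquad\mbox{where }\rho=\frac{\ln(\kappa'/\kappa)}{\ln(2s/\kappa')},
\end{equation}
the last expectation is at most $6d_\ell(L)/g$.
Now \eqref{eq:cover} and \eqref{eq:split} give $3f_k+6f_\ell\ge g$.
Hence $\ldim(Q_n(k,\ell))\ge\fldim(Q_n(k,\ell))\ge g/9$.

For the upper bounds, we begin with two linear extensions that list all $k$-sets before all $\ell$-sets and order each layer in opposite ways.
It remains to cover the pairs $(A,C)$ with $|A|=k$, $|C|=\ell$, and $A\not\subseteq C$.
We give three ways to do this.

First, order $[n]$ at random, and call the larger of two sets the one that contains the first element of their symmetric difference.
If $|A\setminus C|=j\ge1$, this linear extension covers $(A,C)$ with probability $j/(2j+s)\ge1/(s+2)$.
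Thus
\begin{equation}\label{eq:up1}
\fldim(Q_n(k,\ell))\le s+4.
\end{equation}

Second, let $t$ be an integer with $1\le t\le(k'+1)/2$.
For each $t$-set $T$, list the $\ell$-sets disjoint from $T$ and then the $k$-sets meeting $T$.
These sets form an antichain, so the list is a ple.
Give it weight $1/\binom{k'-1}{t-1}$.
If $x\in A\setminus C$, then $(A,C)$ is covered whenever $x\in T\subseteq[n]\setminus C$, and these choices of $T$ have total weight $1$.
An $\ell$-set has frequency $k'/t$, and a $k$-set has frequency at most
\[k\binom{n-1}{t-1}\Big/\binom{k'-1}{t-1}=k\prod_{i=1}^{t-1}\left(1+\frac{\ell}{k'-i}\right).\]
Hence
\begin{equation}\label{eq:up2}
\fldim(Q_n(k,\ell))\le2+\max\left\{k'/t,\ k(1+2\ell/k')^{t-1}\right\}.
\end{equation}

Third, let $t$ be an integer with $1\le t\le k'$.
Split $[n]$ into $\lceil k'/t\rceil$ blocks of size at most $b=\lceil nt/k'\rceil$.
Partition the complement of each $\ell$-set into \emph{pieces}, each of size at most $t$ and inside one block.
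This needs at most $k'/t+\lceil k'/t\rceil\le3k'/t$ pieces.
For each possible piece $T$, list the $\ell$-sets having $T$ as a piece and then the $k$-sets meeting $T$.
These ples cover all the remaining pairs.
An element of $[n]$ lies in at most $\sum_{i<t}\binom bi\le(4en/k')^{t-1}$ possible pieces, so
\begin{equation}\label{eq:up3}
\ldim(Q_n(k,\ell))\le2+\max\left\{3k'/t,\ k(4en/k')^{t-1}\right\}.
\end{equation}
With the values of $t$ given in the Appendix, \eqref{eq:up1}--\eqref{eq:up3} yield the stated upper bounds.
\hfill$\square$

\subsection{Relative dimension}

The Lubell function gives all layers the same weight, and under this weighting the average frequency is linear in $n$ by Corollary~\ref{c:sum}.
Relative dimension gives all sets the same weight, and the answer is then different.

\begin{theorem}\label{t:rdim}
As $n\to\infty$,
\[(1-o(1))\sqrt{\frac{n}{2\pi}}\le\rdim(Q_n)\le O\bigl(\sqrt n\,\ln^{5/2}n\bigr).\]
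\end{theorem}

The upper bound describes a set by the members of a random family that it avoids.
Sparse random sets were used to bound dimension by F\"uredi and Kahn~\cite{FK}, and the buckets below follow their argument.
Our family is exponentially large, like the one in Talagrand's random monotone function~\cite{Tal}.

\medskip
{\bf Proof of Theorem \ref{t:rdim}:}
Let $X$ be a uniformly random subset of $[n]$, and put $D=\bigl|n-2|X|\bigr|$.
By \eqref{eq:sym}, the average frequency in any local realizer is
\[\E f_{|X|}\ge\E\,\frac{(n-D)D}{2n}=\frac{\E D-1}{2}=(1-o(1))\sqrt{\frac n{2\pi}}.\]

For the upper bound, let $n$ be large and set
\[\sigma=2\sqrt{n\ln n},\quad q=1/\sigma,\quad M=36\sigma\ln n,\quad b=\lceil16M\rceil,\quad R=\lceil72b\ln n\rceil.\]
Let $N=\lceil M(1-q)^{-n/2}\rceil$, and note that $N\le2^n$.
We make the following choices independently.
Choose $T_1,\ldots,T_N\subseteq[n]$, including each element in each set with probability $q$.
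Choose a uniformly random coloring $\chi\colon[N]\to[n^{10}]$.
Choose \emph{buckets} $B_1,\ldots,B_R\subseteq[n^{10}]$, including each color in each bucket with probability $1/b$.
For $X\subseteq[n]$, put
\[I(X)=\{i\in[N]\colon T_i\cap X=\emptyset\}.\]
Call $X$ \emph{typical} if it has the following three properties.
\begin{enumerate}
\item[(i)] Every element outside $X$ lies in $T_i$ for some $i\in I(X)$.
\item[(ii)] We have $|I(X)|\le b$, and $\chi$ is injective on $I(X)$.
\item[(iii)] For every color $y$, some bucket contains $y$ and no color of $\chi(I(X))\setminus\{y\}$.
\end{enumerate}
Let $\G$ be the family of typical sets.

We first show that, over these choices and a uniformly random $X$,
\begin{equation}\label{eq:typical}
\Pr[X\notin\G]=O(n^{-8})\qquad\mbox{and}\qquad\E\,|I(X)|^{12}=O(n^7).
\end{equation}
By Hoeffding's inequality, $|X|$ differs from $n/2$ by more than $\sigma$ with probability at most $2n^{-8}$.
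Given $X$, the variable $|I(X)|$ is binomial with mean $\mu=N(1-q)^{|X|}$.
Fix $X$ with $\bigl||X|-n/2\bigr|\le\sigma$.
Since $(1-q)^\sigma\ge1/4$, we have $M/4\le\mu\le8M$.
Property (i) fails with probability at most $ne^{-q\mu}\le n^{-8}$.
By Chernoff's bound, (ii) fails with probability at most $e^{-8M/3}+b^2/n^{10}=O(n^{-8})$.
Given (ii), a bucket works for a given color with probability at least $b^{-1}(1-1/b)^b\ge1/(4b)$.
So (iii) fails with probability at most $n^{10}e^{-R/(4b)}\le n^{-8}$.
This proves the first estimate.
For the second, a binomial variable with mean $\mu$ has twelfth moment at most $(\mu+12)^{12}$.
For every $X$ we have $\mu\le2M(1-q)^{|X|-n/2}$, and
\[\E\,(1-q)^{12(|X|-n/2)}=\cosh^n\bigl(6\ln(1-q)\bigr)=e^{O(nq^2)}=O(1).\]
Thus $\E\,|I(X)|^{12}=O(M^{12})=O(n^7)$.

For $J\subseteq[N]$ we define two orders of $Q_n$.
The order $L_J^+$ lists the sets $X$ by decreasing $\max(I(X)\cap J)$, and $L_J^-$ lists them by increasing $\min(I(X)\cap J)$.
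Here $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$, and ties are broken by a fixed linear extension.
Enlarging $X$ can only shrink $I(X)$, so both orders are linear extensions of $Q_n$.
They have the following property.
\begin{quote}
$(*)$ If $J$ contains an index $i\in I(C)\setminus I(A)$, and $|I(A)\cap J|\le1$, then $L_J^+$ or $L_J^-$ covers $(A,C)$.
\end{quote}
Indeed, in this case $i>\max(I(A)\cap J)$ or $i<\min(I(A)\cap J)$.
Note also that if $C$ is typical and $A\not\subseteq C$, then (i) provides an index $i\in I(C)\setminus I(A)$.
We now cover the pairs with $A\not\subseteq C$ in three steps.

\smallskip
\emph{Step 1: both sets are typical.}
Take the $2R$ orders $L_J^\pm$ with $J=\chi^{-1}(B_j)$ and $1\le j\le R$.
Given $A,C\in\G$ and $i\in I(C)\setminus I(A)$, apply (iii) to $A$ and the color $\chi(i)$.
By (ii), the resulting set $J$ satisfies the hypothesis of $(*)$.

\smallskip
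\emph{Step 2: $C$ is typical and $A$ is not.}
Let $H=\lceil\log_2n\rceil$ and $F_h=2^{2^h}$.
For each level $h$ with $1\le h<H$, choose three uniformly random maps $[N]\to[F_h]$, independently of one another and of all earlier choices.
At level $H$ take a single injective map $[N]\to[F_H]$.
Assign to each $A\notin\G$ a map of the lowest possible level that is injective on $I(A)$, and put $F(A)=F_h$, where $h$ is that level.
For each map $\psi$ and each nonempty fiber $J$ of $\psi$, restrict $L_J^+$ and $L_J^-$ to the family
\[\{C\in\G\colon I(C)\cap J\ne\emptyset\}\ \cup\ \{A\notin\G\colon\psi\mbox{ is assigned to }A\}.\]
These ples cover the pairs of this step: apply $(*)$ to the fiber, of the map assigned to $A$, that contains a chosen index $i\in I(C)\setminus I(A)$.

In this step a typical set has frequency at most $6Hb$, and a set $A\notin\G$ has frequency at most $2F(A)$.
If $|I(A)|=\beta$, then all three maps at a level $h<H$ fail to be injective on $I(A)$ with probability at most $(\beta^2/F_h)^3$.
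Since $F_{h+1}=F_h^2$, the expectation of $F(A)$ over the maps is at most
\[F_1+\sum_{h\ge1}F_h^2\,(\beta^2/F_h)^3\le4+\beta^6.\]
By \eqref{eq:typical} and the Cauchy--Schwarz inequality, the expected contribution of the sets outside $\G$ to the average frequency is therefore at most
\[8\,\Pr[X\notin\G]+2\sqrt{\Pr[X\notin\G]\cdot\E\,|I(X)|^{12}}=o(1).\]

\smallskip
\emph{Step 3: $C$ is not typical.}
Let $\G^*=\{[n]\setminus X\colon X\in\G\}$.
For each ple of Steps 1 and 2, add the ple obtained by complementing its members and reversing its order.
This doubles the average frequency, and it covers all pairs with $A\in\G^*$.
In each remaining pair, both sets lie outside $\G\cap\G^*$.
We cover these pairs by restricting the $n$ coordinate orders to the sets outside $\G\cap\G^*$.
This adds at most $2n\Pr[X\notin\G]=o(1)$ to the expected average frequency.

\smallskip
Together with one linear extension of $Q_n$, these ples form a local realizer.
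Its expected average frequency is at most
\[1+2(2R+6Hb)+o(1)=O\bigl(\sqrt n\,\ln^{5/2}n\bigr),\]
and some outcome of the random choices does at least as well as this expectation.
\hfill$\square$

\medskip
Step 1 uses only full linear extensions.
So one can delete an $O(n^{-8})$ fraction of the sets from $Q_n$ and leave a poset whose ordinary dimension is $O(\sqrt n\,\ln^{5/2}n)$.
We do not know whether a logarithmic factor is needed in Theorem~\ref{t:rdim}.

\section{Appendix}

{\bf Choice of parameters in \eqref{eq:up1}--\eqref{eq:up3}:}
Let $\rho$ be as in \eqref{eq:rho}.
Since $1+\rho\le1+\log_2(\kappa'/\kappa)\le2\sqrt{\kappa'/\kappa}$, we have
\begin{equation}\label{eq:geom}
1\le\sqrt{\kappa\kappa'}\le2g.
\end{equation}
In particular, additive constants are $O(g)$.

We first bound the fractional local dimension.
If $k>s/2$, then $s/2<\kappa\le\kappa'\le s$.
So $g\ge s/4$, and \eqref{eq:up1} is enough.
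Suppose that $k\le s/2$, so that $\kappa=k$ and $2\ell\le3s$.
Put
\[\xi=\frac{\ln(\kappa'/\kappa)}{2\ln(1+3s/k')},\qquad t=1+\lfloor\xi\rfloor.\]
If $k'=1$, then $\xi=0$.
If $k'\ge2$, then $(1+3s/k')^{k'-1}\ge1+3s/2>\kappa'$, and so $\xi\le(k'-1)/2$.
Thus $t$ is allowed in \eqref{eq:up2}.
The second term of the maximum there is at most $\sqrt{\kappa\kappa'}\le2g$.
To bound the first term, suppose that $k'\le s$.
Then $\kappa'=k'$, and $1+3y\le(2y)^2$ for $y\ge1$ gives $\xi\ge\rho/4$.
Hence $t\ge\max\{1,\rho/4\}\ge(1+\rho)/5$, and $k'/t\le5g$.
If instead $k'>s$, then $\kappa'=s$, and
\[\frac{k'}{t}\le\frac{k'}{\xi}\le\frac{6s}{\ln(s/k)}\le\frac{12s}{\ln(2s/k)}=\frac{12g}{\ln2}.\]
In all cases $\fldim(Q_n(k,\ell))=O(g)$.

For the local dimension, put
\[\rho'=\frac{\ln(k'/k)}{\ln(2n/k')},\qquad
g'=\frac{k'}{1+\rho'}=k'\,\frac{\ln(2n/k')}{\ln(2n/k)},\qquad t=1+\lfloor\rho'/8\rfloor.\]
Then $(1+\rho')/9\le t\le k'$.
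As $4ey\le(2y)^4$ for $y\ge1$, the second term of the maximum in \eqref{eq:up3} is at most $\sqrt{kk'}$.
This is at most $2g'$, by the argument for \eqref{eq:geom}.
Therefore $\ldim(Q_n(k,\ell))\le2+27g'$.
Finally, suppose that $s\ge\varepsilon n$.
Then $\varepsilon k'\le\kappa'\le k'$ and $\varepsilon n/k'\le s/\kappa'\le n/k'$, and the same inequalities hold for $k$ and $\kappa$.
The logarithms in $g$ and $g'$ are all at least $\ln2$, and corresponding ones differ by at most $\ln(1/\varepsilon)$.
So $g'/g$ is bounded in terms of $\varepsilon$.
\hfill$\square$

\end{document}
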